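\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\W}{\mathrm{W}}
\newcommand{\WP}{\mathrm{W[P]}}
\newcommand{\WSAT}{\mathrm{W[SAT]}}
\newcommand{\WNL}{\mathrm{W[NL]}}
\newcommand{\SAC}{\mathrm{SAC}^1}
\newcommand{\WSAC}{\mathrm{W[SAC^1]}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\csp}{\textsc{BinCSP}}
\newcommand{\lc}{\textsc{List Coloring}}

\title{Parameterized Complexity of Binary CSP:\\
A Classification of Modulator Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodlaender, Groenland and Pilipczuk proved that \textsc{Binary CSP} is
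$\W[2d+1]$-complete when parameterized by the size of a modulator to
treedepth $d$. We extend their theorem to a classification and settle two of
their open problems.
\begin{itemize}
\item For every class $\C$ closed under topological minors, \textsc{Binary CSP}
parameterized by a modulator to $\C$ is complete for an odd level of the
$\W$-hierarchy, for $\WNL$, for $\WSAC$, or for para-NP, and we determine
which. Here $\WNL$ and $\WSAC$ are weighted satisfiability classes between
$\WSAT$ and $\WP$. The feedback vertex number gives a $\WSAC$-complete problem.
\item Completeness for $\W[2d+1]$ persists for a much smaller parameter, defined
by three sequences of excluded minors. Bounding the domains at depth $d$ gives
complete problems for all even levels $\W[2d]$.
\item \textsc{List Coloring} is $\W[1]$-complete for the vertex cover number,
$\W[2d-1]$-complete for a modulator to treedepth $d$, and $\WSAT$-complete for
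the feedback vertex number.
\end{itemize}
\end{abstract}

\section{Introduction}

An instance of \textsc{Binary CSP} ($\csp$) has variables with finite domains
and constraints on pairs of variables. The constrained pairs form its
\emph{Gaifman graph}, and the question is whether some assignment satisfies all
constraints. The problem is polynomial-time solvable when this graph has
bounded treewidth~\cite{Freuder}, so most structural parameters place it in XP.
Its exact position within XP depends strongly on the parameter.

A \emph{modulator} to a graph class $\C$ is a vertex set $W$ with $G-W\in\C$. We
write $\csp/\C$ for $\csp$ parameterized by the size of a given modulator to
$\C$. Bodlaender, Groenland and Pilipczuk~\cite{BGP} showed that $\csp/\C$ is
$\W[2d+1]$-complete when $\C$ consists of the graphs of treedepth at most $d$,
or of the forests of depth at most $d$. For the class of all forests, that is,
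for the feedback vertex number, they obtained $\WSAT$-hardness and membership
in $\WP$. They left this gap open, together with several gaps for $\lc$. To our
knowledge these are the best bounds so far.

\paragraph{A classification of modulators.}
The \emph{rank} of a class is the least $d\ge0$ for which it has bounded
$(d+1)$-fold vertex cover number in the sense of~\cite{BGP}; see
Section~\ref{sec:prelim}. The rank is finite exactly when treedepth is bounded.
The graphs of treedepth at most $d$ have rank $d$, but rank can be far smaller
than treedepth: every class of bounded vertex integrity has rank at most $1$.

The classes $\WNL$ and $\WSAC$ are defined by weighted satisfiability of
nondeterministic branching programs and of semi-unbounded circuits of
logarithmic depth. They satisfy
\[\WSAT\subseteq\WNL\subseteq\WSAC\subseteq\WP.\]

\begin{theorem}\label{thm:main}
Let $\C$ be closed under topological minors, or defined by finitely many
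forbidden induced subgraphs, or hereditary and of bounded pathwidth. Then
$\csp/\C$ is
\begin{enumerate}
\item $\W[2d+1]$-complete, if $\C$ has bounded treedepth and rank $d$;
\item $\WNL$-complete, if $\C$ has unbounded treedepth and bounded pathwidth;
\item $\WSAC$-complete, if $\C$ has unbounded pathwidth and bounded treewidth;
\item para-NP-complete, if $\C$ has unbounded treewidth.
\end{enumerate}
Moreover, $\csp/\C$ is $\WNL$-hard for every hereditary class of unbounded
treedepth.
\end{theorem}

Thus, if the $\W$-hierarchy is strict, the theorem identifies all hereditary
classes that lead into the hierarchy, and none of them leads to an even level.
The four cases do not cover all hereditary classes
(Proposition~\ref{prop:limit}). Taking $\C$ to be the forests gives the
following.

\begin{corollary}\label{cor:fvs}
$\csp$ parameterized by the feedback vertex number is $\WSAC$-complete.
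\end{corollary}

Under parameterized logspace reductions, the lower bound of~\cite{BGP} for this
problem is not tight unless $\mathrm{L}=\SAC$, and the upper bound is not tight
unless $\SAC=\mathrm{P}$ (Proposition~\ref{prop:ends}).

\paragraph{Beyond modulators.}
Membership in $\W[2d+1]$ needs much less than a modulator to treedepth $d$. Let
$\Gamma_r$ be the $r\times r$ grid, $P_r$ the path on $r$ vertices, and
$T_{j,r}$ the complete $r$-ary tree with $j$ levels. Write $mH$ for $m$ disjoint
copies of $H$. Let $H^{+r}$ be $H$ with $r$ new vertices, each adjacent to all
of $V(H)$. Define $\pi_{d,r}(G)$ as the least $m\ge1$ such that none of
\begin{equation}\label{eq:three}
m\Gamma_r,\qquad (mP_r)^{+r},\qquad (mT_{d+1,r})^{+r}
\end{equation}
is a minor of $G$.

\begin{theorem}\label{thm:pi}
For all $d\ge0$ and $r>2^d$, $\csp$ parameterized by $\pi_{d,r}$ is
$\W[2d+1]$-complete.
\end{theorem}

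A modulator of size $k$ to treedepth $d$ gives $\pi_{d,r}\le k+1$. There is no
converse, as $\pi_{d,r}\le r$ on all graphs of treewidth less than $r$.

\paragraph{The even levels.}
The even levels appear when the deepest variables have few values. This variant
is considered in~\cite{BGP}, where a hardness reduction is outlined and
membership is said to appear to need a further restriction on the constraints.
We show that it does not.

\begin{theorem}\label{thm:even}
Fix $d\ge1$. Consider $\csp$ instances given with a set $W$ and an elimination
forest of $G-W$ of depth at most $d$, in which every variable at depth $d$ has
at most $q$ values. Parameterized by $|W|+q$, this problem is
$\W[2d]$-complete.
\end{theorem}

\paragraph{Exact bounds for List Coloring.}
$\lc$ is $\csp$ with disequality constraints only. We close the gaps left for
its modulator parameters in~\cite{BGP}; see Table~\ref{tab}.

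\begin{theorem}\label{thm:lc}
$\lc$ parameterized by the size of a modulator to $\C$ is
\begin{enumerate}
\item $\W[2d-1]$-complete, if $\C$ is hereditary of finite rank $d\ge1$;
\item $\WSAT$-complete, if $\C$ is the class of forests;
\item $\WNL$-complete if $\C$ is the class of graphs of pathwidth at most $c$,
and $\WSAC$-complete if it is the class of graphs of treewidth at most $c$, for
every $c\ge2$.
\end{enumerate}
\end{theorem}

The main step for the second item is that list colorability of a fixed forest,
as a function of the available colors, has Boolean formulas of polynomial size.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c}
 & \multicolumn{2}{c|}{Binary CSP} & \multicolumn{2}{c}{List Coloring}\\
Modulator to & in \cite{BGP} & exact & in \cite{BGP} & exact\\\hline
edgeless graphs & $\W[3]$ & $\W[3]$ & $\W[1]$ to $\W[2]$ & $\W[1]$\\
treedepth $d$ & $\W[2d+1]$ & $\W[2d+1]$ & $\W[2d-1]$ to $\W[2d]$ & $\W[2d-1]$\\
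hereditary, rank $d\ge1$ & & $\W[2d+1]$ & & $\W[2d-1]$\\
forests & $\WSAT$ to $\WP$ & $\WSAC$ & $\W[3]$ to $\WP$ & $\WSAT$\\
pathwidth $c\ge2$ & & $\WNL$ & & $\WNL$\\
treewidth $c\ge2$ & & $\WSAC$ & & $\WSAC$
\end{tabular}
\caption{A single class denotes completeness. ``$A$ to $B$'' means $A$-hard and
in $B$.}\label{tab}
\end{table}

\paragraph{Related work.}
Chen and M\"uller~\cite{CM1} classified homomorphism problems by treedepth,
pathwidth and treewidth, with the whole pattern as the parameter. Rank is a
variant of their \emph{stack depth}~\cite{CM2}, which they characterize by tree
minors. In our setting $G-W$ is not bounded by the parameter, so we need such
minors in members of $\C$ that can be built in polynomial time. The classes
$\WNL$ and $\WSAC$ are modeled on the paraW classes of Elberfeld, Stockhusen and
Tantau~\cite{EST}. Lampis~\cite{Lampis} related modulators for Boolean
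satisfiability to circuit classes in the fine-grained setting. Other borrowed
ideas are credited where they are used.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. Logarithms are binary.

\paragraph{Graphs and their parameters.}
A class is \emph{hereditary} if it is closed under induced subgraphs. All
classes contain the graph with no vertices. The \emph{depth} of a rooted forest
is the largest number of vertices on a root-to-leaf path. Two nodes are
\emph{comparable} if they are equal or one is an ancestor of the other.

A \emph{$c$-fat elimination forest} of $G$ is a rooted forest with a partition
of $V(G)$ into possibly empty \emph{bags} of size at most $c$, one per node,
such that adjacent vertices lie in bags of comparable nodes. We write $U_t$ for
the union of the bags of $t$ and its ancestors. If all bags are singletons, this
is an \emph{elimination forest}, and its least possible depth is the
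\emph{treedepth} of $G$. Paths in graphs of treedepth at most $h$ have fewer
than $2^h$ vertices. The \emph{rank} of $\C$ is the least $d\ge0$ such that,
for some $c$, every graph in $\C$ has a $c$-fat elimination \emph{tree} of depth
at most $d+1$.

A \emph{model} of $J$ in $G$ assigns disjoint connected \emph{branch sets} to
the vertices of $J$, with adjacent vertices receiving adjacent sets. It exists
exactly when $J$ is a minor of $G$. Graphs excluding a forest as a minor have
bounded pathwidth~\cite{RS1}. Graphs excluding a planar graph as a minor have
bounded treewidth, with a computable bound~\cite{RS5}. For tree decompositions
and Courcelle's theorem, see~\cite{Cygan}.

\paragraph{Constraint satisfaction problems.}
An instance of $\csp$ consists of a graph $G$, a domain $D(v)$ for each vertex,
and a relation $C(u,v)\subseteq D(u)\times D(v)$ for each edge, all listed
explicitly. In $\lc$ the domains are called lists and written $L(v)$. In
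$\csp/\C$ the condition $G-W\in\C$ is a promise, so $\C$ need not be decidable.
A minimum feedback vertex set can be found in fpt time~\cite{Cygan}, so
supplying $W$ makes no difference in Corollary~\ref{cor:fvs}.

The next observation is standard; compare~\cite{CM1}.

\begin{lemma}\label{lem:minor}
Given a $\csp$ instance on $G$, a set $W$, and a model of $G-W$ in $H$, one can
compute in polynomial time an equivalent instance on a graph $G'$ with
$G'-W=H$.
\end{lemma}
\begin{proof}
Add $W$ to $H$ with all possible edges incident to $W$. This gives a model of
$G$. Copy each domain to its branch set and put equality constraints on the
edges inside branch sets. Put each original constraint on one edge between the
corresponding branch sets. Unused vertices get a single value, and the
remaining constraints allow all pairs.
\end{proof}

\paragraph{Complexity theory.}
Hardness refers to fpt-reductions. A \emph{pl-reduction} is a parameterized
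reduction using space $f(k)+\Oh(\log n)$. \emph{Weighted satisfiability} asks
whether a Boolean device accepts an assignment with exactly $k$ true variables,
where $k$ is the parameter. For formulas it defines $\WSAT$, and for circuits
it defines $\WP$.

A formula is \emph{$t$-normalized} if it has $t$ alternating levels of
conjunctions and disjunctions above the literals, with a conjunction on top.
For $t\ge2$, weighted satisfiability of such formulas is $\W[t]$-complete. It
remains so with only positive literals when $t$ is even, and with only negative
literals when $t$ is odd~\cite{DF}. For unrestricted $\{\wedge,\vee\}$-formulas
over negative literals it is $\WSAT$-complete~\cite{ADF}.

A \emph{branching program} is an acyclic digraph with nodes $s\ne t$ whose arcs
are labeled by literals or constants. It accepts if some $s$--$t$ path has only
true labels. An \emph{$\SAC$ circuit} of size $N$ has literals and constants as
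inputs, conjunctions of fan-in two, disjunctions of any fan-in, and depth at
most $\log N$. By padding, depth $\Oh(\log N)$ serves equally well. We let $\WNL$
and $\WSAC$ consist of the problems that fpt-reduce to weighted satisfiability
of these two devices. The inclusions in the introduction follow from the usual
polynomial simulations. The unparameterized class $\SAC$ is taken
logspace-uniform; it equals LOGCFL~\cite{Ven}.

\begin{theorem}[\cite{BGP}; \cite{PY} for $d=0$]\label{thm:bgp}
For every $d\ge0$, $\csp$ parameterized by the size of a modulator to a forest
of depth at most $d$ is $\W[2d+1]$-complete.
\end{theorem}

As in~\cite{BGP}, we encode assignments to $W$ by Boolean variables $y_{w,b}$,
for $w\in W$ and $b\in D(w)$. Let $\Phi$ be the conjunction of the clauses
$\bigvee_b y_{w,b}$ for $w\in W$, and of the clauses
$\neg y_{w,b}\vee\neg y_{w',b'}$ for all pairs forbidden by a constraint inside
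$W$. Its solutions of weight $|W|$ correspond to the satisfying assignments of
$G[W]$. For an assignment $\alpha$ to some vertices outside $W$, let
$\ok(\alpha)$ be the conjunction of all $\neg y_{w,b}$ such that $w\mapsto b$
conflicts with $\alpha$.

\section{$\W[2d+1]$-completeness for classes of rank $d$}\label{sec:rank}

\subsection{Hardness}

A \emph{path model} of a rooted forest $F$ in a graph $H$ is a family of
disjoint paths $Q_v$, $v\in V(F)$, each with a first and a last vertex, such
that:
\begin{itemize}
\item if $u$ is the parent of $v$, then the last vertex of $Q_u$ is adjacent to
the first vertex of $Q_v$;
\item if $u$ and $v$ are incomparable, then no edge joins $Q_u$ and $Q_v$.
\end{itemize}
The paths may be single vertices and need not be induced.

\begin{lemma}\label{lem:model}
Let $\C$ be hereditary of finite rank $d\ge1$. Given a rooted forest $F$ of
depth at most $d$, one can compute in polynomial time a graph $H\in\C$ and a
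path model of $F$ covering $V(H)$.
\end{lemma}
\begin{proof}
Let $F_m=mT_{d,m}$. For $m=|V(F)|$, the forest $F$ is an ancestor-closed
subforest of $F_m$. As $\C$ is hereditary, it suffices to treat $F_m$. Let $h$
bound the treedepth of $\C$.

\emph{Existence.} Fix $M$ and put $q=M+2^h$. By the definition of rank, some
$H\in\C$ has no $q^{h+1}$-fat elimination tree of depth at most $d$. Take an
elimination forest of $H$ of depth at most $h$ in which every vertex $v$,
together with its descendants, induces a connected graph $H_v$. The usual
recursion on components gives such a forest. Add an artificial root above it.

Define $\rho$ bottom-up. Leaves get $1$. If $i$ is the largest value among the
children of $v$, put $\rho(v)=i+1$ when at least $q$ children have value $i$,
and $\rho(v)=i$ otherwise. In a maximal subtree on which $\rho$ is constant,
every node has fewer than $q$ children, so the subtree has at most $q^{h+1}$
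nodes. Contracting these subtrees gives a $q^{h+1}$-fat elimination tree of $H$
of depth at most $\rho(\text{root})$. Hence $\rho(\text{root})\ge d+1$. Note
also that if $\rho(v)\ge i\ge2$, then some node in the subtree of $v$ has $q$
children of value at least $i-1$.

We claim that if $v\in V(H)$, $\rho(v)\ge i$ and $a\in V(H_v)$, then $H_v$ has a
path model of $T_{i,M}$ whose root path starts at $a$. For $i=1$, take the
vertex $a$. For $i>1$, choose $z\in V(H_v)$ with $q$ children of value at least
$i-1$, and let the root path be any $a$--$z$ path in $H_v$. It has fewer than
$2^h$ vertices, so it avoids $H_u$ for $M$ of these children $u$. Each such
$H_u$ contains a neighbor of $z$, because $H_z$ is connected. Apply induction
in each $H_u$, starting at that neighbor. There are no edges between different
graphs $H_u$, so the claim follows. Some node has $q\ge M$ children of value at
least $d$, and thus $H$ has a path model of $F_M$.

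\emph{Construction.} For a leaf of $F_M$, the $d$ paths on its branch
concatenate to a path of $H$. The \emph{type} of the leaf records the $d$
lengths and the graph induced on this path, with vertices numbered in order.
The number of types is at most a constant $\tau$. Take $M=\tau m$. Applying the
pigeonhole principle bottom-up gives a copy of $F_m$ in $F_M$ whose leaves have
a common type $\theta$.

Paths of incomparable nodes are nonadjacent, so the graph induced by the model
of this copy depends only on $\theta$ and $m$. Call it $H(\theta,m)$; it belongs
to $\C$. One type $\theta$ occurs for infinitely many $m$. Since $H(\theta,m)$
is an induced subgraph of $H(\theta,m+1)$, we get $H(\theta,m)\in\C$ for all $m$.
The algorithm has $\theta$ built in and outputs $H(\theta,m)$, which has
$\Oh(m^d)$ vertices.
\end{proof}

\subsection{Membership}

We prove membership for a more general problem, which we use again in
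Sections~\ref{sec:pi} and~\ref{sec:lc}. A \emph{nogood} is a partial assignment
that a solution is not allowed to extend.

\begin{lemma}\label{lem:nogood}
Fix $c\ge1$ and $d\ge0$. Suppose we are given a $\csp$ instance, a set $W$, a
$c$-fat elimination forest $F$ of $G-W$ of depth at most $d$, and a list of
nogoods. Each nogood is defined on a subset of $W$, or of $W\cup U_t$ for some
node $t$. Deciding whether there is a solution is in $\W[2d+1]$, with parameter
$|W|$.
\end{lemma}
\begin{proof}
For nonempty $S\subseteq W$, let $R_S$ consist of the restrictions to $S$ of the
nogoods that are defined on all of $S$. Add a variable $z_S$ with domain
$R_S\cup\{\bot\}$. Under an assignment $\eta$ to $W$, its intended value is
$\eta|_S$ if $\eta|_S\in R_S$, and $\bot$ otherwise. Add also $z_\emptyset$,
whose only value is the empty assignment.

Fix $w\in S$ and put $S'=S\setminus\{w\}$. Members of $R_S$ restrict to values
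of $z_{S'}$. Hence the intended value of $z_S$ is a function of $\eta(w)$ and
the intended value of $z_{S'}$. Add a variable with domain
$D(z_{S'})\times D(w)$. Two binary constraints make it copy $z_{S'}$ and $w$,
and a third makes $z_S$ take the value of this function. By induction on $|S|$,
all $z_S$ are forced to their intended values. Let $W'$ consist of $W$ and the
new variables, so $|W'|\le|W|+2^{|W|+1}$.

Replace the variables outside $W'$ by one variable $x_t$ for each node $t$ of
$F$. Its values are the satisfying assignments of $G[U_t]$. There are
polynomially many, as $|U_t|\le cd$. Require $x_t$ to extend the value of its
parent, and to have no conflict with the value of any $w\in W$.

Finally, consider a nogood $\nu$, and let $S$ be the part of $W$ on which it is
defined. If $\nu$ is defined only on $S$, forbid the value $\nu$ for $z_S$.
Otherwise choose a node $t$ as in the statement. Forbid $z_S=\nu|_S$ together
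with each value of $x_t$ that extends the rest of $\nu$.

The new instance is equivalent to the input and is built in fpt time. Deleting
$W'$ from its Gaifman graph leaves $F$, so Theorem~\ref{thm:bgp} applies.
\end{proof}

\begin{corollary}\label{cor:rank}
If $\C$ is hereditary of finite rank $d$, then $\csp/\C$ is
$\W[2d+1]$-complete.
\end{corollary}
\begin{proof}
Hardness follows from Theorem~\ref{thm:bgp}, directly for $d=0$ and through
Lemmas~\ref{lem:model} and~\ref{lem:minor} for $d\ge1$. For membership, compute a
$c$-fat elimination tree of $G-W$ of depth at most $d+1$. As $c$ and $d$ are
constants, trying all root bags and recursing on components takes polynomial
time. Move the root bag into $W$ and apply Lemma~\ref{lem:nogood} with no
nogoods.
\end{proof}

\section{$\WNL$- and $\WSAC$-completeness, and feedback vertex set}

\subsection{Hardness}

The second reduction below encodes a proof tree of a circuit, as in the
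LOGCFL-hardness of acyclic queries due to Gottlob, Leone and
Scarcello~\cite{GLS}.

\begin{lemma}\label{lem:hard}
$\csp$ parameterized by $|W|$ is $\WNL$-hard when $G-W$ is a path, and
$\WSAC$-hard when $G-W$ is a complete binary tree.
\end{lemma}
\begin{proof}
Let $Y$ be the set of Boolean variables and $k$ the weight. Take
$W=\{w_1,\dots,w_k\}$, with domain $Y$ and pairwise distinct values. These
values are the true variables.

A \emph{certificate} for a positive literal $y$ is an index $i$, and it is valid
if $w_i=y$. A literal $\neg y$ has one certificate, valid if $w_i\ne y$ for all
$i$. The constant $1$ has one certificate, always valid, and $0$ has none. So a
literal or constant is true exactly when it has a valid certificate. When a
value of a variable $v$ includes a certificate, we enforce its validity by
binary constraints between $v$ and the vertices of $W$.

Given a branching program with $N$ nodes, add a loop labeled $1$ at $t$. Take a
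path of variables $v_1,\dots,v_N$. A value is an arc together with a certificate
for its label. Require that the arc of $v_1$ leaves $s$, that the arc of $v_N$
enters $t$, and that each arc starts where the previous one ends. Solutions
describe accepting paths, padded by the loop.

Given an $\SAC$ circuit of size $N$, take a complete binary tree with
$\lfloor\log N\rfloor+1$ levels. A value is a triple of gates $(g,g',g'')$ of
one of three kinds:
\begin{itemize}
\item $g$ is the conjunction of $g'$ and $g''$;
\item $g$ is a disjunction and $g'=g''$ is one of its inputs;
\item $g=g'=g''$ is a literal or constant, and the value includes a certificate.
\end{itemize}
At the root, $g$ must be the output gate. At the leaves only the third kind is
allowed. The values of the left and right child must begin with $g'$ and $g''$,
respectively. In a solution every chosen gate is true, by bottom-up induction.
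Conversely, if the circuit accepts, choose triples of true gates top-down. The
depth bound ensures that the leaves receive input gates.
\end{proof}

\subsection{Membership}

\begin{lemma}\label{lem:in}
$\csp/\C$ is in $\WNL$ if $\C$ has bounded pathwidth, and in $\WSAC$ if $\C$
has bounded treewidth.
\end{lemma}
\begin{proof}
Let $N$ be the input size. A \emph{state} of a bag $B$ is a satisfying
assignment of $G[B]$. Two states \emph{agree} if they coincide on their common
vertices.

In the first case, compute a path decomposition $B_0,\dots,B_\ell$ of $G-W$ of
constant width, with $B_0=B_\ell=\emptyset$. Create a node $(i,\alpha)$ for each
state $\alpha$ of $B_i$. If $\alpha'$ and $\alpha$ agree, join $(i-1,\alpha')$ to
$(i,\alpha)$ by a directed path testing the literals of $\ok(\alpha)$. The
resulting program, from $(0,\emptyset)$ to $(\ell,\emptyset)$, tests whether the
assignment to $W$ extends to $G-W$. Put it in series with a program for $\Phi$,
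and ask for weight $|W|$.

In the second case, compute a rooted binary tree decomposition of $G-W$ of
constant width and depth $\Oh(\log N)$~\cite{BH}. For each node $t$ and state
$\alpha$ of its bag, create the gate
\[
g(t,\alpha)=\ok(\alpha)\wedge\bigwedge_{t'\text{ child of }t}\
\bigvee_{\substack{\alpha'\text{ state at }t'\\ \text{agreeing with }\alpha}}
g(t',\alpha').
\]
It tests whether $\alpha$ extends to the bags below $t$ consistently with the
assignment to $W$. The output is
$\Phi\wedge\bigvee_\alpha g(\text{root},\alpha)$. Balanced trees compute $\Phi$
and all $\ok(\alpha)$ in parallel in depth $\Oh(\log N)$. Each level of the
decomposition then adds constant depth.
\end{proof}

\subsection{The classification and its limits}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All classes in the statement are hereditary, so item~1 is
Corollary~\ref{cor:rank}. The other upper bounds follow from
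Lemma~\ref{lem:in} and from $\csp\in\mathrm{NP}$.

If $\C$ is hereditary of unbounded treedepth, its graphs contain arbitrarily long
paths. A graph with a sufficiently long path has a long induced path, a large
clique, or a large induced balanced complete bipartite graph~\cite{GRS}. So
$\C$ contains all paths, all cliques, or all complete bipartite graphs. In each
case Lemmas~\ref{lem:hard} and~\ref{lem:minor} give $\WNL$-hardness. This proves
item~2 and the last assertion.

Next, $\csp$ is NP-hard on connected planar subcubic graphs. Indeed, start from
planar $3$-coloring, split each vertex into a path along the embedding, and
apply Lemma~\ref{lem:minor}.

Suppose $\C$ is closed under topological minors. A subcubic minor is also a
topological minor. So if $\C$ has unbounded pathwidth, it contains all binary
trees~\cite{RS1}, and Lemma~\ref{lem:hard} gives item~3. If it has unbounded
treewidth, it contains all planar subcubic graphs~\cite{RS5}, and the problem is
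NP-hard with $W=\emptyset$.

Finally, let $\C$ be defined by forbidden induced subgraphs on at most $\ell$
vertices, and let it have unbounded pathwidth. A \emph{tripod} is a disjoint
union of subdivisions of $K_{1,3}$. By a theorem of Hickingbotham~\cite{Hick},
building on Lozin and Razgon~\cite{LR}, $\C$ contains all cliques, all complete
bipartite graphs, all tripods, or all line graphs of tripods. Let $J$ be a
connected subcubic graph with an edge, and obtain $J'$ by subdividing each edge
$\ell$ times. Every subgraph of $J'$ with at most $\ell$ vertices, or with at
most $\ell$ edges, is an induced subgraph of a tripod. So $J'\in\C$ in the third
case, and the line graph of $J'$ is in $\C$ in the fourth. In all four cases we
can build in polynomial time a member of $\C$ with a model of $J$. Hence $\C$
has unbounded treewidth, and the problem is NP-hard with $W=\emptyset$.
\end{proof}

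\begin{proposition}\label{prop:ends}
Let $\mathcal F$ be the class of forests. If $\csp/\mathcal F$ pl-reduces to
weighted formula satisfiability, then $\mathrm L=\SAC$. If weighted circuit
satisfiability pl-reduces to $\csp/\mathcal F$, then $\SAC=\mathrm P$.
\end{proposition}
\begin{proof}
On instances with parameter $0$, a pl-reduction runs in logarithmic space and
produces a bounded parameter.

With $k=0$, Lemma~\ref{lem:hard} gives a logspace reduction from the evaluation
of $\SAC$ circuits to $\csp$ on trees. Weighted formula satisfiability with
bounded weight is in $\mathrm L$. This proves the first statement.

Weighted circuit satisfiability with $k=0$ is $\mathrm P$-complete. For bounded
$|W|$, an instance of $\csp/\mathcal F$ is a disjunction of polynomially many
instances on forests, and those are decidable in $\SAC$~\cite{GLS}. This proves
the second statement.
\end{proof}

\begin{proposition}\label{prop:limit}
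There is a subgraph-closed class $\C$ such that $\csp/\C$ is not in XP unless
$\mathrm{FPT}=\W[1]$, and is not para-NP-hard unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\Oh(\log n)})$.
\end{proposition}
\begin{proof}
Let $\C$ consist of the forests and the graphs whose treewidth is at most the
logarithm of their girth. Dynamic programming solves $\csp/\C$ in time
$N^{\Oh(|W|+\log N)}$, which gives the second statement. For the first, write
$k$-\textsc{Clique} as a $\csp$ instance on $K_k$. Subdivide every edge $2^k$
times, using Lemma~\ref{lem:minor}. The resulting graph is in $\C$, so a
polynomial-time algorithm for $W=\emptyset$ solves $k$-\textsc{Clique} in fpt
time.
\end{proof}

\section{$\W[2d+1]$-completeness beyond modulators}\label{sec:pi}

To prove Theorem~\ref{thm:pi}, we split the graph into a modulator, a fat
elimination forest of depth $d$, and pieces that can be replaced by nogoods.
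The argument draws on protrusion decompositions~\cite{FLMS} and on rooted
models, as used for instance in~\cite{HLMR}. We need a standard covering fact.

\begin{lemma}\label{lem:helly}
Let $H$ have treewidth less than $b$, and consider a family of connected
subgraphs with no $M$ pairwise disjoint members. Then some set $Z$ of at most
$2bM$ vertices meets all members, and every component of $H-Z$ has at most $2b$
neighbors in $Z$.
\end{lemma}
\begin{proof}
In a rooted tree decomposition, each member occupies a subtree. No $M$ of these
subtrees are disjoint, so fewer than $M$ nodes meet them all. Close this node
set under least common ancestors, which at most doubles it. Each component of
the remaining tree is adjacent to at most two chosen nodes. Let $Z$ be the union
of the chosen bags.
\end{proof}

\begin{lemma}\label{lem:structure}
For all $d\ge0$ and $r\ge2$ there are a constant $c$ and a computable function
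$f$ with the following property. If $\pi_{d,r}(G)\le m$, then there are disjoint
sets $X_0,\dots,X_d\subseteq V(G)$ such that, with
$G_i=G-(X_0\cup\dots\cup X_i)$:
\begin{enumerate}
\item $|X_0|\le f(m)$;
\item for $i\in[d]$, each component of $G_{i-1}$ contains at most $c$ vertices
of $X_i$;
\item each component of $G_d$ has no $\Gamma_r$ minor and at most $c$ neighbors
in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $G$ excludes the planar graph $m\Gamma_r$, its treewidth is bounded in
terms of $m$. By Lemma~\ref{lem:helly}, some set $W$ of size bounded in terms of
$m$ meets all models of $\Gamma_r$. Then $H=G-W$ has treewidth less than a
constant $b=b(r)$.

Put $s=\max(r,|V(T_{d+1,r})|)$. Call a subset of $V(H)$ \emph{rich} if it has at
least $rs$ neighbors in $W$. Call a model in $H$ rich if all its branch sets are
rich.

\begin{claim}\label{cl:pack}
For $J\in\{P_r,T_{d+1,r}\}$, there are fewer than $(|W|+1)^{rs}(m+r)$ disjoint
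rich models of $J$.
\end{claim}
\begin{proof}
Suppose otherwise. For each model, greedily choose distinct vertices
$w_{x,i}\in W$, for $x\in V(J)$ and $i\in[r]$, with $w_{x,i}$ adjacent to the
branch set of $x$. Some $m+r$ models make the same choice. For $i\in[r]$,
contract the $i$th of them, together with $\{w_{x,i}:x\in V(J)\}$, into one
vertex. This vertex is adjacent to every branch set of the last $m$ models. So
$(mJ)^{+r}$ is a minor of $G$, a contradiction.
\end{proof}

By Claim~\ref{cl:pack} and Lemma~\ref{lem:helly}, a set $Z$ of size bounded in
terms of $m$ meets all rich models of $P_r$ and of $T_{d+1,r}$. Moreover, each
component of $H-Z$ has at most $2b$ neighbors in $Z$. Put $X_0=W\cup Z$.

\begin{claim}\label{cl:step}
Let $j\ge1$ and $q\ge2$. If a connected subgraph $K$ of $G_0$ has $q^r$ disjoint
rich models of $T_{j,q+1}$, then it has a rich model of $T_{j+1,q}$.
\end{claim}
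\begin{proof}
Enlarge the branch sets until the models partition $V(K)$. They remain rich.
Contracting each model gives a connected graph on $q^r$ vertices. This graph
has no path on $r$ vertices, as $G_0$ has no rich model of $P_r$. Hence it has a
vertex of degree at least $q$. Use the whole corresponding model as the new
root branch set $B$.

Consider $q$ models adjacent to $B$. In each, we can make the root branch set
adjacent to $B$ by merging into it the branch sets in the subtree of at most one
child. What remains contains a rich model of $T_{j,q}$ with that root. Attach
these $q$ models to $B$.
\end{proof}

We now choose $X_1,\dots,X_d$ so that $G_i$ has no rich model of
$T_{d+1-i,\,r+i}$. This holds for $i=0$. Suppose it holds for $i-1$. By
Claim~\ref{cl:step}, each component of $G_{i-1}$ has fewer than $(r+d)^r$
disjoint rich models of $T_{d+1-i,\,r+i}$. Lemma~\ref{lem:helly} meets them all
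with at most $c'=2b(r+d)^r$ vertices per component. These vertices form $X_i$.

A component of $G_d$ is not rich, as it would otherwise be a rich model of the
one-vertex tree. So it has fewer than $rs$ neighbors in $W$. It also has at most
$2b$ neighbors in $Z$, and at most $c'$ in each $X_i$ with $i\ge1$. Take
$c=rs+2b+dc'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
The graphs $\Gamma_r$, $P_r$ and $T_{d+1,r}$ have treedepth greater than $d$. So
a modulator of size $k$ to treedepth $d$ meets all their models, and
$\pi_{d,r}\le k+1$. Hardness follows from Theorem~\ref{thm:bgp}.

For membership, let $m=\pi_{d,r}(G)$, which minor testing finds in fpt time. The
treewidth of $G$ is bounded in terms of $m$, and the conditions of
Lemma~\ref{lem:structure} are expressible in monadic second-order logic. So
Courcelle's theorem finds suitable sets $X_0,\dots,X_d$ in fpt time.

Form a forest whose nodes at depth $i\in[d]$ are the components $K$ of
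$G_{i-1}$, with parents given by containment and bags $V(K)\cap X_i$. It is a
$c$-fat elimination forest of $G[X_1\cup\dots\cup X_d]$. For a component $K$ of
$G_d$, the neighborhood $N(K)$ lies in $X_0$ and the bags of one branch. There
are polynomially many assignments to $N(K)$. As $K$ has constant treewidth, we
can test in polynomial time which of them extend to $K$. Declare the others
nogoods and delete $K$. After doing this for all $K$, apply
Lemma~\ref{lem:nogood} with modulator $X_0$.
\end{proof}

\begin{corollary}\label{cor:param}
Let $p$ be a computable minor-monotone graph parameter. Suppose that for some
$r>2^d$ it is unbounded, as $m$ grows, on each of the three
sequences~\eqref{eq:three}. Then $\csp$ parameterized by $p$ is in $\W[2d+1]$.
\end{corollary}
\begin{proof}
Given $k$, search for $m$ such that all three graphs have $p>k$. Then
$p(G)\le k$ implies $\pi_{d,r}(G)\le m$.
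\end{proof}

\section{$\W[2d]$-completeness}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
For hardness we complete the outline from~\cite{BGP}. Take a $2d$-normalized
formula over positive literals and a weight $k\ge1$, and define $W$ as in
Lemma~\ref{lem:hard}. Create a variable for every disjunction $v$. Its values
are its children, or the indices in $[k]$ if $v$ is at the bottom level. Unless
$v$ is a child of the root, it has one more value $\bot$.

Forbid $v=\bot$ when the grandparent of $v$ takes the parent of $v$ as its
value. At the bottom level, let $v=i$ require that the value of $w_i$ occurs in
the disjunction $v$. In a solution, every disjunction with a value other than
$\bot$ is true, by induction. Conversely, given a satisfying assignment of weight
$k$, give each true disjunction a witness and each false one the value $\bot$.
The grandparent relation is a forest of depth $d$, and $q\le k+1$.

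For membership, let $v\notin W$ and let $\alpha$ assign values to the proper
ancestors of $v$. Let $A\subseteq D(v)$ be the set of values compatible with
$\alpha$. We define a formula $\Psi(v,\alpha)$ saying that $\alpha$ and the
assignment to $W$ extend to the subtree of $v$. If $v$ has depth less than $d$,
put
\[
\Psi(v,\alpha)=\bigvee_{a\in A}\Bigl(\ok(v\mapsto a)\wedge
\bigwedge_{u\text{ child of }v}\Psi\bigl(u,\alpha\cup\{v\mapsto a\}\bigr)\Bigr).
\]
If $v$ has depth $d$, the extension fails exactly when there is a map
$g\colon A\to W$ such that each $a\in A$ conflicts with the value of $g(a)$. So
put
\[
\Psi(v,\alpha)=\bigwedge_{g\colon A\to W}\ \bigvee_{a\in A}\
\bigvee_{\substack{b\in D(g(a))\\ \text{compatible with }v\mapsto a}} y_{g(a),b}.
\]
This is a conjunction of at most $(|W|+1)^q$ clauses. After merging consecutive
gates of the same kind, $\Phi\wedge\bigwedge_{v\text{ root}}\Psi(v,\emptyset)$
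is $2d$-normalized and has fpt size. It has a solution of weight $|W|$ exactly
when the instance is satisfiable.
\end{proof}

\section{Completeness results for List Coloring}\label{sec:lc}

We now prove Theorem~\ref{thm:lc}. Hardness is Lemma~\ref{lem:lchard}.
Membership in the three items is given by Lemmas~\ref{lem:lcrank},
\ref{lem:lcfvs} and~\ref{lem:in}, respectively.

\subsection{Hardness}

\begin{lemma}\label{lem:lchard}
All hardness claims of Theorem~\ref{thm:lc} hold.
\end{lemma}
\begin{proof}
For item~3, apply the standard transformation (see~\cite{BGP}) to the instances
of Lemma~\ref{lem:hard}. Make the domains disjoint and use them as lists. Replace
each edge $uv$ by one common neighbor of $u$ and $v$, with list $\{a,b\}$, for
each forbidden pair $(a,b)$. Outside $W$, a path becomes a graph of pathwidth at
most $2$, and a tree becomes a graph of treewidth at most $2$.

A hereditary class of rank $1$ contains all edgeless graphs, by
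Lemma~\ref{lem:model}. So the case $d=1$ of item~1 follows from the
$\W[1]$-hardness of $\lc$ parameterized by vertex cover~\cite{FGK}.

For the other cases, take a formula over negative literals, with variable set
$Y$ and weight $k$. Arrange that the root is a conjunction, that children of
conjunctions are disjunctions or literals, and that children of disjunctions are
conjunctions. Let $F$ be the forest on the disjunctions and literal occurrences
given by the grandparent relation. For item~2 let $H=F$, with one-vertex paths
as a path model. For item~1 with $d\ge2$, the formula is $(2d-1)$-normalized, so
$F$ has depth at most $d$. In that case take $H\in\C$ and a path model from
Lemma~\ref{lem:model}.

Add a clique $W$ of $k$ vertices with list $Y$, each adjacent to all of $H$. The
colors used on $W$ are the true variables. Introduce a color $c_g$ for each
non-root conjunction $g$. For $v\in V(F)$ with $Q_v=p_1\dots p_s$, define sets
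$E_0,\dots,E_s$:
\begin{itemize}
\item $E_0=\{c_g\}$, where $g$ is the parent of $v$ in the formula, except that
$E_0=\emptyset$ if $g$ is the root;
\item each of $E_1,\dots,E_{s-1}$ consists of one fresh color;
\item $E_s=\{y\}$ if $v$ is the literal $\neg y$, and
$E_s=\{c_h:h\text{ a child of }v\}$ if $v$ is a disjunction.
\end{itemize}
Put $L(p_i)=E_{i-1}\cup E_i$.

Given a list coloring, call $v$ \emph{active} if $p_1$ is colored from $E_1$. In
that case every $p_i$ is colored from $E_i$. An active literal $\neg y$ is true,
since $y$ cannot be used on $W$. If an active disjunction ends in the color
$c_h$, then all children of $h$ are active. By induction all active nodes are
true. The children of the root are active, so the formula is satisfied.

Conversely, take a satisfying assignment of weight $k$ and color $W$ with its
true variables. Mark the children of the root. Going down, select a true child
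$h$ of each marked disjunction and mark the children of $h$. If $v$ is marked,
color each $p_i$ from $E_i$, using the selected $c_h$ at the end when $v$ is a
disjunction. If $v$ is unmarked, color each $p_i$ from $E_{i-1}$.

Fresh colors, and colors $c_g$ with $g$ selected, are used once. Any other $c_g$
is used only at first vertices of the paths of children of $g$. A color
$y\in Y$ is used in $H$ only if $y$ is false, and only at last vertices of paths
of literals. Paths of incomparable nodes are nonadjacent, so the coloring is
proper.
\end{proof}

\subsection{$\W[2d-1]$-membership}

\begin{lemma}\label{lem:lcrank}
If $\C$ has finite rank $d\ge1$, then $\lc$ parameterized by the size of a
modulator to $\C$ is in $\W[2d-1]$.
\end{lemma}
\begin{proof}
As in Corollary~\ref{cor:rank}, enlarge $W$ by at most $c$ vertices to obtain a
$c$-fat elimination forest of $G-W$ of depth at most $d$. Put $q=|W|+cd$.

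Let $t$ be a node at depth $d$ with bag $B$, and let
$S=(W\cup U_t)\setminus B$. Vertices of $B$ have degree less than $q$, so those
with at least $q$ colors can be deleted. The union $\Lambda$ of the remaining
lists in $B$ then has at most $cq$ colors. Consider the at most $(cq+1)^q$
partial list assignments $\nu$ from $S$ to $\Lambda$. Declare $\nu$ a nogood if
every list coloring of $G[B]$ conflicts with it.

A coloring of $S$ that extends a nogood does not extend to $B$. Conversely, if a
coloring of $S$ does not extend to $B$, then its restriction to the vertices
colored from $\Lambda$ is a nogood. Distinct bags at depth $d$ are nonadjacent,
so we may replace all of them by their nogoods. Now Lemma~\ref{lem:nogood}
applies with depth $d-1$.
\end{proof}

\subsection{$\WSAT$-membership for feedback vertex set}

Bodlaender, Groenland and Jacob~\cite{BGJ} proved that $\lc$ on trees is in
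logarithmic space. This does not by itself give small formulas. We borrow their
use of heavy paths and of doubly exponential groups of children, and combine it
with a circuit model in which moving and comparing colors has unit cost.

Let $\Omega$ be a finite set. A \emph{color circuit} has Boolean gates and
$\Omega$-valued gates. A Boolean gate is an input, a constant, a negation, a
binary conjunction or disjunction, or an equality test between two
$\Omega$-valued gates. An $\Omega$-valued gate is a constant or a
\emph{selection} ``if $\beta$ then $p'$ else $p''$'', where $\beta$ is Boolean.
Inputs and constants have depth $0$.

\begin{lemma}\label{lem:color}
A Boolean gate of depth $h$ in a color circuit is equivalent to a Boolean formula
of fan-in two and depth at most $6h$. The formula can be computed in time
$2^{\Oh(h)}$ times a polynomial in the circuit size.
\end{lemma}
\begin{proof}
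By induction on $h$, we build such formulas for all Boolean gates of depth at
most $h$, and also for all statements $[p=p']$ about $\Omega$-valued gates of
depth at most $h$. The case $h=0$ is clear, and so is the step for Boolean
gates. If $p$ is ``if $\beta$ then $p_1$ else $p_2$'', then
\[[p=p']\equiv(\beta\wedge[p_1=p'])\vee(\neg\beta\wedge[p_2=p']).\]
Expand $p'$ in the same way if it is a selection. This adds at most six levels,
and all gates that remain have depth at most $h-1$.
\end{proof}

\begin{lemma}\label{lem:formula}
Given a forest $T$ with lists $L(v)$, one can compute in polynomial time a Boolean
formula in variables $\beta_{v,a}$, for $a\in L(v)$, that is true exactly when
$T$ is colorable from the lists $L_\beta(v)=\{a\in L(v):\beta_{v,a}=1\}$.
\end{lemma}
\begin{proof}
Root $T$, and let $\Omega$ consist of all colors and a symbol $\bot$. Define
bottom-up
\[
A(v)=L_\beta(v)\setminus\{\mu(u):u\text{ a child of }v\},\qquad
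\mu(v)=\begin{cases}a&\text{if }A(v)=\{a\},\\ \bot&\text{otherwise.}\end{cases}
\]
Suppose $A(u)\ne\emptyset$ for all proper descendants $u$ of $v$. Then, by
induction, $A(v)$ is the set of colors that $v$ takes in colorings of its
subtree. Hence $T$ is colorable exactly when all sets $A(v)$ are nonempty.

Let $s(v)$ be the sum of $1+|L(u)|$ over the subtree of $v$, and let $N$ be this
sum over all of $T$. We build a color circuit of polynomial size that computes
each $\mu(v)$ in depth $\Oh(1+\log s(v))$. Testing that all $A(v)$ are nonempty
adds depth $\Oh(\log N)$, and Lemma~\ref{lem:color} then finishes the proof.

At each inner vertex, call one child with largest $s$ \emph{heavy} and the others
\emph{light}. Let $u_1,\dots,u_p$ be the light children of $v$, by nonincreasing
$s$. Put
\[
\omega(v)=1+|L(v)|+\sum_{j=1}^p s(u_j),\qquad
A'(v)=L_\beta(v)\setminus\{\mu(u_1),\dots,\mu(u_p)\}.
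\]
Note that $j\le\omega(v)/s(u_j)$.

\emph{Step 1: light children.}
An \emph{$r$-sample} of a set $X$ is an $r$-tuple that lists $\min(r,|X|)$
distinct elements of $X$ and is padded with $\bot$. Given $R\ge2$ values with
Boolean marks, we can output the first $r\le R$ marked values, padded with
$\bot$, in depth $\Oh(\log R)$. Indeed, counting has Boolean circuits of
logarithmic depth, so all bits ``entry $i$ is the $j$th marked entry'' are
available in that depth. Each output is then a balanced tree of selections,
controlled by disjunctions of these bits.

Suppose we have an $R$-sample of $X$ and at most $R-r$ further values. Mark the
entries that differ from $\bot$ and from all these values. If $|X|\le R$, the
sample lists all of $X$; otherwise at least $r$ entries are marked. So in depth
$\Oh(\log R)$ we obtain an $r$-sample of $X$ with these values removed.

Let $r_i=2^{2^i}$, and let $I\ge0$ be least with $r_I>\omega(v)$. Then
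$r_I\le\max(2,\omega(v)^2)$. Put
\[X_i=L_\beta(v)\setminus\{\mu(u_j):r_i-1\le j\le p\},\]
so that $X_I=L_\beta(v)$ and $X_0=A'(v)$. Compute an $(r_I+1)$-sample of $X_I$
from the inputs. For $i=I-1,\dots,0$, compute an $(r_i+1)$-sample of $X_i$ from
the sample of $X_{i+1}$. This removes at most $r_{i+1}-r_i$ values and takes
depth $\Oh(2^i)$. The result is a $3$-sample of $A'(v)$.

The gate $\mu(u_j)$ enters at a stage $i$ with $r_i\le j+1$. So every path from
it to the final sample has length
\begin{equation}\label{eq:light}
\Oh(2^i+2^{i-1}+\dots+1)=\Oh(\log(j+1))
=\Oh\Bigl(1+\log\frac{\omega(v)}{s(u_j)}\Bigr).
\end{equation}
Paths from the inputs and constants of this step have length
$\Oh(1+\log\omega(v))$.

\emph{Step 2: heavy paths.}
Let $v_1$ be any vertex, and follow heavy children to get a path
$v_1,\dots,v_\ell$ ending in a leaf. Define $f_i\colon\Omega\to\Omega$ by
$f_i(x)=a$ if $A'(v_i)\setminus\{x\}=\{a\}$, and $f_i(x)=\bot$ otherwise. Then
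$\mu(v_1)=f_1\circ\dots\circ f_\ell(\bot)$.

Let a tuple $(a,a',b,b',e)$ encode the map sending $x$ to $a'$ if $x=a$, otherwise
to $b'$ if $x=b$, and otherwise to $e$. The map $f_i$ has code
$(a,\bot,a,\bot,a)$ if $A'(v_i)=\{a\}$, and code $(a,b,b,a,\bot)$ if
$A'(v_i)=\{a,b\}$ with $a\ne b$. In all other cases it is constantly $\bot$. So a
code for $f_i$ is obtained from the $3$-sample in constant depth. Encoded maps
can be evaluated in constant depth. They can also be composed in constant
depth: if $f$ has code $(a,a',b,b',e)$, then $g\circ f$ has code
$(a,g(a'),b,g(b'),g(e))$.

Give $f_i$ the weight $\omega(v_i)$. The weights sum to $s(v_1)$. Choose an index
with at most half of the total weight on either side of it. Compose both sides
recursively, and then compose the three results. Every path from the code of
$f_i$ to $\mu(v_1)$ then has length
\begin{equation}\label{eq:heavy}
\Oh\Bigl(1+\log\frac{s(v_1)}{\omega(v_i)}\Bigr).
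\end{equation}

\emph{Step 3: the depth.}
Perform both steps for all vertices, bottom-up, reusing the gates $\mu(u)$. The
circuit has polynomial size. If $u$ is a light child of some $v_i$, then
$s(u)\le s(v_1)/2$. So by \eqref{eq:light} and~\eqref{eq:heavy}, there is an
absolute constant $C$ such that paths from $\mu(u)$ to $\mu(v_1)$ through these
two steps have length at most $C\log(s(v_1)/s(u))$. For large enough $C$, paths
from the inputs and constants of these steps have length at most
$C(1+\log s(v_1))$. By induction, $\mu(v_1)$ has depth at most
$C(1+\log s(v_1))$.
\end{proof}

\begin{lemma}\label{lem:lcfvs}
$\lc$ parameterized by the feedback vertex number is in $\WSAT$.
\end{lemma}
\begin{proof}
Let $W$ be a feedback vertex set, and apply Lemma~\ref{lem:formula} to $G-W$.
Substitute $\ok(v\mapsto a)$ for each $\beta_{v,a}$ and take the conjunction with
$\Phi$. The resulting formula has polynomial size. It has a solution of weight
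$|W|$ exactly when $G$ has a list coloring.
\end{proof}

\section{Conclusion}

We determined the complexity of $\csp$ for modulators to every class closed
under topological minors, and of $\lc$ for the modulator parameters left open
in~\cite{BGP}. The following questions remain.
\begin{itemize}
\item Does $\WSAC$ differ from $\WSAT$ and from $\WP$?
Proposition~\ref{prop:ends} concerns only pl-reductions. An unconditional
separation would imply $\mathrm P\ne\mathrm{NP}$.
\item For a general hereditary class of bounded treewidth and unbounded
pathwidth, we show only $\WNL$-hardness and membership in $\WSAC$. Which of these
classes give $\WSAC$-complete problems?
\item Does Corollary~\ref{cor:param} have a converse? A minor-monotone parameter
that fails its unboundedness hypothesis for every $r$ is bounded by a function
of $r$ on one of the three families~\eqref{eq:three}. So the question is whether
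$\csp$ on any of these families, with parameter $r$, lies in $\W[2d+1]$.
\item Can $\lc$ be classified for modulators to all minor-closed classes?
\end{itemize}

\end{document}
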